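\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\capa}{\textup{cap}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle_{\mu_N}}

\begin{document}

\title[Condensation of non-reversible zero-range processes]{An elementary proof of the condensation of non-reversible zero-range processes}
\author{Claude}
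\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Seo's theorem that the condensate of a non-reversible zero-range process on a finite set moves asymptotically as a Markov chain, with jump rates proportional to the capacities of the underlying random walk. The proof inserts an explicit test function, given by one formula on the whole configuration space, into the forward equation. The limiting rates then come out of a telescoping sum. The argument covers every $\alpha>1$, and also yields the sharp asymptotics of the capacities between valleys.
\end{abstract}

\maketitle

\section{Introduction\label{sec1}}

A system is metastable if it spends long periods near each of a few states and passes between them quickly. Sticky zero-range processes are a basic example. Nearly all of the $N$ particles gather at one site, and this condensate changes position on the time scale $N^{1+\alpha}$, where $\alpha$ measures the stickiness.

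The motion of the condensate was first analyzed with the potential theory of \cite{BEGK} and the martingale approach of \cite{BL1,BL2}. Beltr\'an and Landim \cite{BL3} treated reversible processes, and Landim \cite{Lan} treated the totally asymmetric process on a torus for $\alpha>3$. Seo \cite{Seo} settled the general non-reversible case for $\alpha>2$. In that work, approximate equilibrium potentials are built on tubes joining the valleys, the associated flows are corrected, and generalized Dirichlet and Thomson principles give the capacities. Collapsed chains then convert capacities into mean jump rates, and the results of \cite{BL2,LLM} convert these into convergence of finite-dimensional distributions.

Other routes have been found since. Oh and Rezakhanlou \cite{OR} avoid sharp capacity estimates by studying a Poisson equation. Landim, Marcondes and Seo \cite{LMS} characterize the metastability of the trace process on the valleys through a resolvent equation. Kim and Lee \cite{KL} combine this criterion with the $H^1$-approximation of equilibrium potentials from \cite{KS}, and obtain the convergence of the trace process for a two-species model with $\alpha>1$. Their model contains the present one, so we do not claim the range $\alpha>1$ as new.

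Our aim is a proof of the theorem of \cite{Seo} that uses only the elementary theory of finite Markov chains. It rests on two simplifications.

The first concerns the test function. We write it down by a single formula, \eqref{U}, valid for every configuration. There are no tubes, boundary layers or mollifiers, and hence no gluing and no second limiting parameter. Its increments can be computed exactly, and the error is bounded by a product of one-dimensional sums. This function is the main new ingredient.

The second concerns its use. The configuration with all particles at one maximal site has stationary mass of order one. The process started there therefore has a bounded density whose energy is integrable in time. Testing the forward equation of this density gives the forward equation of the limiting chain, up to a small error. Fixed-time marginals are obtained directly, with no trace process, tightness argument, auxiliary equation for the limit, or general criterion for metastability.

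Several ideas are borrowed. Pairing the forward equation with a capacity-type test function, under an energy estimate, is the method of Evans and Tabrizian \cite{ET} and of Seo and Tabrizian \cite{ST} for the Kramers--Smoluchowski equation, and it lies behind \cite{OR,LMS} as well. The shape of the test function between two valleys, and the path argument of Lemma \ref{flat}, come from \cite{BL3}. The identity \eqref{dec} is used in \cite[Section 4.2]{Seo}, and the weights in the telescoping sum \eqref{tel} occur in the correction flow of \cite[Section 8]{Seo}. Restarting the process at the bottom of a valley and comparing it with the stationary process follows \cite{LLM,Seo}. Everything we need is proved below.

\subsubsection*{Organization of the article}

Sections \ref{sec2} and \ref{sec3} define the model and state the results. Section \ref{sec4} shows that functions of bounded energy are nearly constant on each valley. In Section \ref{sec5} we deduce the results from Proposition \ref{test}, which lists two properties of the test functions. These functions are constructed in Section \ref{sec6}.

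\section{Zero-range processes\label{sec2}}

We follow the notation of \cite{BL3,Seo} wherever possible. The parameter $\alpha>1$ is fixed, and $\mathbb{N}=\{0,1,2,\dots\}$. The letter $C$ stands for a constant that depends only on $\alpha$ and on the random walk introduced next.

\subsection{Underlying random walk}

Consider an irreducible continuous-time Markov chain $X(\cdot)$ on a set $S$ of $\kappa<\infty$ sites, with jump rates $r(x,y)$, $r(x,x)=0$, and invariant probability measure $m$. Put
\[
M_\star=\max_{x\in S}m(x)\;,\quad m_\star(x)=\frac{m(x)}{M_\star}\;,\quad S_\star=\{x:m_\star(x)=1\}\;,\quad\kappa_\star=|S_\star|\;,
\]
and assume that $\kappa_\star\ge2$. For $f,h:S\to\mathbb{R}$, let
\[
(L_Xh)(x)=\sum_{y\in S}r(x,y)[h(y)-h(x)]\;,\qquad D_X(f,h)=\sum_{x\in S}m(x)f(x)(-L_Xh)(x)\;.
\]
The form $D_X$ need not be symmetric. Since $m$ is invariant, $D_X(f,h)$ is unchanged when a constant is added to $f$ or to $h$, and
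\[
D_X(f):=D_X(f,f)=\frac12\sum_{x,y\in S}m(x)r(x,y)[f(y)-f(x)]^2\;.
\]
Consequently,
\begin{equation}\label{osc}
\max_{x,y\in S}|f(x)-f(y)|^2\le C\,D_X(f)\;,\qquad|D_X(f,h)|\le C\,D_X(f)^{1/2}\,\|h\|_\infty\;.
\end{equation}
The first bound holds by irreducibility. The second follows from the first after subtracting from $f$ one of its values.

\subsection{Zero-range process}

Let $a(0)=1$ and $g(0)=0$, and let $a(n)=n^\alpha$ and $g(n)=a(n)/a(n-1)$ for $n\ge1$. Write $|\eta|=\sum_z\eta_z$ and $\cH_N=\{\eta\in\mathbb{N}^S:|\eta|=N\}$, and let $\omega^z$ be the configuration consisting of one particle at $z$. The zero-range process $\eta_N(\cdot)$ is the irreducible Markov chain on $\cH_N$ generated by
\[
(\sL_N\bff)(\eta)=\sum_{x,y\in S\,:\,\eta_x\ge1}g(\eta_x)\,r(x,y)\,[\bff(\eta-\omega^x+\omega^y)-\bff(\eta)]\;.
\]
We write $\mathbb{P}^N_\eta$ and $\mathbb{E}^N_\eta$ for its law and expectation when it starts from $\eta$.

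\subsubsection*{Invariant measure}

For $S_0\subseteq S$ and $\zeta\in\mathbb{N}^{S_0}$, define
\[
w(\zeta)=\prod_{z\in S_0}\frac{m_\star(z)^{\zeta_z}}{a(\zeta_z)}\;,\qquad\Gamma_z=\sum_{j\ge0}\frac{m_\star(z)^j}{a(j)}\;,\qquad\Gamma(\alpha)=\sum_{j\ge0}\frac1{a(j)}\;.
\]
Empty products equal $1$. As $\alpha>1$, the weights are summable:
\begin{equation}\label{sum}
\sum_{\zeta\in\mathbb{N}^{S_0}}w(\zeta)=\prod_{z\in S_0}\Gamma_z<\infty\;.
\end{equation}
Let $\mu_N(\eta)=N^\alpha w(\eta)/Z_N$ for $\eta\in\cH_N$, where $Z_N$ makes $\mu_N$ a probability measure.

\subsubsection*{Dirichlet form}

For $\bff:\cH_N\to\mathbb{R}$ and $\zeta\in\cH_{N-1}$, define $\bff_\zeta:S\to\mathbb{R}$ by $\bff_\zeta(z)=\bff(\zeta+\omega^z)$. Since $w(\zeta+\omega^x)\,g(\zeta_x+1)=w(\zeta)\,m_\star(x)$, the substitution $\eta=\zeta+\omega^x$ gives
\begin{equation}\label{dec}
\ip{\bff}{-\sL_N\bfg}=\frac{N^\alpha}{Z_NM_\star}\sum_{\zeta\in\cH_{N-1}}w(\zeta)\,D_X(\bff_\zeta,\bfg_\zeta)\;.
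\end{equation}
The choice $\bff\equiv1$ shows that $\mu_N$ is invariant. The Dirichlet form of the process is $\sD_N(\bff)=\ip{\bff}{-\sL_N\bff}$.

\subsection{Equilibrium potential and capacity}

We denote hitting times by $\tau$. For distinct $x,y\in S$, let $h_{x,y}(z)$ be the probability that the walk started at $z$ hits $x$ before $y$, and let $\capa_X(x,y)=D_X(h_{x,y})$. This quantity is symmetric in $x$ and $y$, because $h_{y,x}=1-h_{x,y}$. Moreover,
\begin{equation}\label{green}
D_X(f,h_{x,y})=\capa_X(x,y)\,[f(x)-f(y)]\quad\text{for all }f:S\to\mathbb{R}\;.
\end{equation}
Indeed, $L_Xh_{x,y}$ vanishes outside $\{x,y\}$. Replacing $f$ by $f-f(y)$ thus shows that the left-hand side equals $[f(x)-f(y)]\,m(x)(-L_Xh_{x,y})(x)$, and the case $f=h_{x,y}$ identifies the constant.

Similarly, for disjoint non-empty $\mathcal{A},\mathcal{B}\subset\cH_N$, let $\bfh_{\mathcal{A},\mathcal{B}}(\eta)=\mathbb{P}^N_\eta[\tau_{\mathcal{A}}<\tau_{\mathcal{B}}]$ and $\capa_N(\mathcal{A},\mathcal{B})=\sD_N(\bfh_{\mathcal{A},\mathcal{B}})$.

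\section{Main result\label{sec3}}

\subsection{Metastable valleys}

Fix sequences of positive integers $\ell_N$ and $b_N(z)$, $z\in S\setminus S_\star$, that tend to infinity and satisfy
\begin{equation}\label{seq}
\lim_{N\to\infty}\frac{\ell_N^{1+\alpha(\kappa-1)}}{N^{1+\alpha}}\prod_{z\in S\setminus S_\star}m_\star(z)^{-b_N(z)}=0\;.
\end{equation}
These are the hypotheses of \cite{Seo}, without the additional upper bound on $\ell_N$ imposed there. They imply $\ell_N/N\to0$, and we always take $N$ so large that $\ell_N<N/2$. The valleys are the disjoint sets
\[
\cE^x_N=\{\eta\in\cH_N:\eta_x\ge N-\ell_N\text{ and }\eta_z\le b_N(z)\text{ for all }z\in S\setminus S_\star\}\;\;;\;x\in S_\star\;.
\]
Let $\cE_N(A)=\bigcup_{x\in A}\cE^x_N$ and $\Delta_N=\cH_N\setminus\cE_N(S_\star)$. The bottom of $\cE_N^x$ is $\xi^x_N=N\omega^x$, and $\mu_N(\xi^x_N)=1/Z_N$. The following fact is from \cite{BL3}; we include a proof.

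\begin{prop}\label{static}
As $N\to\infty$, we have $\mu_N(\cE^x_N)\to1/\kappa_\star$ for all $x\in S_\star$, $\mu_N(\Delta_N)\to0$, and
\[
Z_N\to Z:=\kappa_\star\,\Gamma(\alpha)^{\kappa_\star-1}\prod_{z\in S\setminus S_\star}\Gamma_z\;.
\]
\end{prop}

\begin{proof}
The sets $\mathcal{M}^x_N=\{\eta\in\cH_N:\eta_x\ge N/\kappa\}$, $x\in S$, cover $\cH_N$. A configuration $\eta\in\mathcal{M}^x_N$ is determined by its restriction $\zeta$ to $S\setminus\{x\}$, and
\[
N^\alpha w(\eta)=(N/\eta_x)^\alpha\,m_\star(x)^{\eta_x}\,w(\zeta)\le\kappa^\alpha w(\zeta)\;.
\]
Fix $\zeta$ and let $N\to\infty$. If $x\notin S_\star$, then $N^\alpha w(\eta)\to0$. If $x\in S_\star$, then $N^\alpha w(\eta)\to w(\zeta)$, and $\eta$ eventually lies in $\cE^x_N\subset\mathcal{M}^x_N$. By \eqref{sum} and dominated convergence, $Z_N\mu_N(\mathcal{M}^x_N\cap\Delta_N)\to0$ for every $x\in S$, and $Z_N\mu_N(\cE^x_N)\to\prod_{z\ne x}\Gamma_z=Z/\kappa_\star$ for every $x\in S_\star$. All three claims follow.
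\end{proof}

\subsection{Condensation of zero-range processes}

Let $\theta_N=N^{1+\alpha}$. The position of the condensate is recorded by the process $W_N(t)$, which equals $x$ if $\eta_N(\theta_Nt)\in\cE^x_N$, and equals an extra symbol $\mathfrak{0}$ if $\eta_N(\theta_Nt)\in\Delta_N$.

\subsubsection*{Limiting Markov chain}

Let $I_\alpha=\int_0^1s^\alpha(1-s)^\alpha\,ds$, and let $Y(\cdot)$ be the Markov chain on $S_\star$ with generator
\[
(\mathfrak{L}_Yf)(x)=\sum_{y\in S_\star\setminus\{x\}}\frac{\capa_X(x,y)}{M_\star\,\Gamma(\alpha)\,I_\alpha}\,[f(y)-f(x)]\;.
\]
Denote by $\mathbf{Q}_x$ its law starting from $x$, and put $p_t(x,y)=\mathbf{Q}_x[Y(t)=y]$. The matrices $\mathfrak{L}_Y$ and $p_t$ are symmetric. For disjoint non-empty $A,B\subset S_\star$, let
\[
\mathfrak{h}_{A,B}(x)=\mathbf{Q}_x[\tau_A<\tau_B]\;,\qquad\capa_Y(A,B)=\frac1{\kappa_\star}\sum_{x\in S_\star}\mathfrak{h}_{A,B}(x)\,(-\mathfrak{L}_Y\mathfrak{h}_{A,B})(x)\;.
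\]

\subsubsection*{Main result}

For $\alpha>2$, the next statement is the main theorem of \cite{Seo}.

\begin{thm}\label{main}
Let $\alpha>1$, $x\in S_\star$, and $\eta^N\in\cE^x_N$ for all $N$. Then the finite-dimensional distributions of $W_N(\cdot)$ under $\mathbb{P}^N_{\eta^N}$ converge, as $N\to\infty$, to those of $\mathbf{Q}_x$.
\end{thm}

The same test functions give the capacity estimate of \cite[Section 6.2]{Seo}. It plays no role in our proof of Theorem \ref{main}.

\begin{thm}\label{capthm}
Let $\alpha>1$, and let $A,B\subset S_\star$ be disjoint and non-empty. Then
\[
\lim_{N\to\infty}\theta_N\,\capa_N(\cE_N(A),\cE_N(B))=\capa_Y(A,B)\;.
\]
\end{thm}

\section{Energy estimates on valleys\label{sec4}}

\begin{notation}
We write $o_N(1)$ for a quantity whose absolute value is bounded by a null sequence depending only on $\alpha$, the walk, and the sequences in \eqref{seq}. In particular, the bound is uniform over functions, configurations and times. For $\bff:\cH_N\to\mathbb{R}$, let
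\[
\|\bff\|_N=\|\bff\|_\infty+\bigl(\theta_N\sD_N(\bff)\bigr)^{1/2}\;.
\]
\end{notation}

Since $Z_N$ is bounded, \eqref{dec} implies that
\begin{equation}\label{energy}
\sum_{\zeta\in\cH_{N-1}}w(\zeta)\,D_X(\bff_\zeta)\le C\,N^{-(1+2\alpha)}\,\|\bff\|_N^2\;.
\end{equation}

\begin{lem}\label{flat}
For all $\bff:\cH_N\to\mathbb{R}$, $x\in S_\star$ and $\eta\in\cE^x_N$,
\[
\bff(\eta)=\bff(\xi^x_N)+o_N(1)\,\|\bff\|_N\;.
\]
\end{lem}

\begin{proof}
Move the $k\le\ell_N$ particles of $\eta$ lying outside $x$ to the site $x$, one at a time. The $i$-th move has the form $\zeta^i+\omega^{z_i}\mapsto\zeta^i+\omega^x$ with $\zeta^i\in\cH_{N-1}$. It need not be a jump of the dynamics. The $\zeta^i$ are distinct, since $\zeta^i_x$ increases with $i$. Also $\zeta^i_z\le\eta_z$ for $z\ne x$, so that
\[
\frac1{w(\zeta^i)}\le N^\alpha\,\ell_N^{\alpha(\kappa-1)}\prod_{z\in S\setminus S_\star}m_\star(z)^{-b_N(z)}=:K_N\;.
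\]
By the Cauchy--Schwarz inequality, \eqref{osc} and \eqref{energy},
\[
|\bff(\eta)-\bff(\xi^x_N)|^2\le C\,\ell_N\sum_{i=1}^kD_X(\bff_{\zeta^i})\le C\,\ell_NK_N\,N^{-(1+2\alpha)}\,\|\bff\|_N^2\;.
\]
The coefficient of $\|\bff\|_N^2$ tends to $0$ by \eqref{seq}.
\end{proof}

\begin{lem}\label{hit}
For all $x\in S_\star$ and $\delta>0$,
\[
\lim_{N\to\infty}\max_{\eta\in\cE^x_N}\mathbb{P}^N_\eta\bigl[\tau_{\xi^x_N}>\delta\theta_N\bigr]=0\;.
\]
\end{lem}

\begin{proof}
Let $\bff(\eta)=\mathbb{E}^N_\eta[1-\exp(-\tau_{\xi^x_N}/\theta_N)]\in[0,1]$. Then $\bff(\xi^x_N)=0$, and $-\theta_N\sL_N\bff=1-\bff$ at all other configurations. Hence $\theta_N\sD_N(\bff)=\ip{\bff}{1-\bff}\le1$ and $\|\bff\|_N\le2$. By Lemma \ref{flat}, $\bff=o_N(1)$ on $\cE^x_N$. The probability in question is at most $\bff(\eta)/(1-e^{-\delta})$, by Markov's inequality.
\end{proof}

\section{Metastability of non-reversible zero-range processes\label{sec5}}

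\subsection{Test functions}

The following proposition is proved in Section \ref{sec6}.

\begin{prop}\label{test}
For each $x\in S_\star$ there is a function $\bfV^x=\bfV^x_N:\cH_N\to\mathbb{R}$ with the following properties.
\begin{enumerate}
\item $\|\bfV^x\|_\infty\le C$, and $\bfV^x=\mathbf{1}\{x=y\}+o_N(1)$ on $\cE^y_N$ for every $y\in S_\star$.
\item For every $\bff:\cH_N\to\mathbb{R}$, with $\widehat{\bff}:S_\star\to\mathbb{R}$ defined by $\widehat{\bff}(y)=\bff(\xi^y_N)$,
\[
\theta_N\ip{\bff}{\sL_N\bfV^x}=\frac1{\kappa_\star}\,(\mathfrak{L}_Y\widehat{\bff}\,)(x)+o_N(1)\,\|\bff\|_N\;.
\]
\end{enumerate}
\end{prop}

\subsection{The forward equation and proof of Theorem \ref{main}}

We first start the process from the bottom of a valley.

\begin{prop}\label{marg}
For all $x,y\in S_\star$, possibly equal, and all $T>0$,
\[
\lim_{N\to\infty}\sup_{0\le t\le T}\bigl|\mathbb{P}^N_{\xi^x_N}[W_N(t)=y]-p_t(x,y)\bigr|=0\;.
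\]
\end{prop}

\begin{proof}
Let $\rho_t$ be the density, with respect to $\mu_N$, of the law of $\eta_N(\theta_Nt)$ under $\mathbb{P}^N_{\xi^x_N}$. Since $\rho_0=Z_N\mathbf{1}_{\{\xi^x_N\}}$ and $\mu_N$ is invariant, $0\le\rho_t\le Z_N$ for all $t$. The forward equation reads
\begin{equation}\label{fwd}
\ip{\partial_t\rho_t}{\bfg}=\theta_N\ip{\rho_t}{\sL_N\bfg}\quad\text{for all }\bfg:\cH_N\to\mathbb{R}\;.
\end{equation}
The choice $\bfg=\rho_t$ gives $\frac{d}{dt}\ip{\rho_t}{\rho_t}=-2\theta_N\sD_N(\rho_t)$. As $\ip{\rho_0}{\rho_0}=Z_N$, we get $\int_0^\infty\theta_N\sD_N(\rho_t)\,dt\le Z_N/2$, and therefore
\begin{equation}\label{int}
\int_0^T\|\rho_t\|_N\,dt\le C\,(1+T)\;.
\end{equation}

For $y\in S_\star$, put $q_t(y)=\ip{\rho_t}{\bfV^y}$. By part (1) of Proposition \ref{test}, the bound $\rho_t\le Z_N$, and $\mu_N(\Delta_N)\to0$,
\begin{equation}\label{qt}
q_t(y)=\sum_{\eta\in\cE^y_N}\rho_t(\eta)\,\mu_N(\eta)+o_N(1)=\mathbb{P}^N_{\xi^x_N}[W_N(t)=y]+o_N(1)\;.
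\end{equation}
Apply Lemma \ref{flat} and Proposition \ref{static} to the sum in \eqref{qt}. Since $\|\rho_t\|_N\ge1$, the result is
\[
q_t(y)=\kappa_\star^{-1}\rho_t(\xi^y_N)+o_N(1)\,\|\rho_t\|_N\;.
\]
Thus \eqref{fwd} with $\bfg=\bfV^y$ and part (2) of Proposition \ref{test} yield
\[
\partial_tq_t(y)=(\mathfrak{L}_Yq_t)(y)+o_N(1)\,\|\rho_t\|_N\;,\qquad q_0(y)=\mathbf{1}\{x=y\}+o_N(1)\;.
\]
The matrices $e^{t\mathfrak{L}_Y}=p_t$ are stochastic and symmetric. By Duhamel's formula and \eqref{int}, $q_t(y)=p_t(x,y)+(1+T)\,o_N(1)$ for $t\le T$. In view of \eqref{qt}, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x,y\in S_\star$, $0<\delta<t$ and $\eta\in\cE^x_N$. By the strong Markov property at $\tau_{\xi^x_N}$,
\[
\bigl|\mathbb{P}^N_\eta[W_N(t)=y]-p_t(x,y)\bigr|\le\mathbb{P}^N_\eta\bigl[\tau_{\xi^x_N}>\delta\theta_N\bigr]+\sup_{t-\delta\le s\le t}\bigl|\mathbb{P}^N_{\xi^x_N}[W_N(s)=y]-p_t(x,y)\bigr|\;.
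\]
Let $N\to\infty$ using Lemma \ref{hit} and Proposition \ref{marg}, and then let $\delta\to0$ using the continuity of $s\mapsto p_s(x,y)$. We obtain
\begin{equation}\label{unif}
\lim_{N\to\infty}\max_{\eta\in\cE^x_N}\bigl|\mathbb{P}^N_\eta[W_N(t)=y]-p_t(x,y)\bigr|=0\quad\text{for all }t>0\;.
\end{equation}
Now let $0=t_0<t_1<\dots<t_k$, $y_0=x$ and $y_1,\dots,y_k\in S_\star$. Because \eqref{unif} is uniform over each valley, the Markov property and induction on $k$ give
\[
\lim_{N\to\infty}\mathbb{P}^N_{\eta^N}\bigl[W_N(t_i)=y_i\text{ for }0\le i\le k\bigr]=\prod_{i=1}^kp_{t_i-t_{i-1}}(y_{i-1},y_i)\;.
\]
These limits add up to $1$ over $(y_1,\dots,y_k)\in S_\star^k$. Hence the probability that some $W_N(t_i)$ equals $\mathfrak{0}$ tends to $0$, and the proof is complete.
\end{proof}

\begin{rem}
Let $\lambda>0$ and $f:S_\star\to\mathbb{R}$. Taking Laplace transforms in \eqref{unif} shows that $(\lambda-\theta_N\sL_N)^{-1}\sum_yf(y)\mathbf{1}_{\cE^y_N}$ converges, uniformly on each $\cE^x_N$, to $((\lambda-\mathfrak{L}_Y)^{-1}f)(x)$. By \cite[Theorem 2.3]{LMS}, this property implies that the time spent in $\Delta_N$ is negligible, and that $W_N(\cdot)$ with its visits to $\mathfrak{0}$ deleted converges to $Y(\cdot)$ in the Skorokhod topology. This remark is not used elsewhere.
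\end{rem}

\subsection{Capacity estimates}

As in \cite{KS}, we pair the test function with the exact equilibrium potential.

\begin{proof}[Proof of Theorem \ref{capthm}]
Write $\mathcal{A}=\cE_N(A)$, $\mathcal{B}=\cE_N(B)$, $\bfh=\bfh_{\mathcal{A},\mathcal{B}}$ and $\mathfrak{h}=\mathfrak{h}_{A,B}$. The adjoint $\sL^*_N$ of $\sL_N$ in $L^2(\mu_N)$ is also an irreducible Markov generator. Let $\bfh^*$ be its equilibrium potential between $\mathcal{A}$ and $\mathcal{B}$. The signed measure $\nu=-\theta_N(\sL_N^*\bfh^*)\,\mu_N$ has total mass zero. It is non-negative on $\mathcal{A}$, non-positive on $\mathcal{B}$, and zero elsewhere. Put $c_N=\nu(\mathcal{A})$, and note that
\begin{equation}\label{nu}
\theta_N\ip{\bfh^*}{-\sL_N\bfg}=\sum_{\eta\in\cH_N}\bfg(\eta)\,\nu(\eta)\quad\text{for all }\bfg\;.
\end{equation}
The choice $\bfg=\bfh^*$ gives $c_N=\theta_N\sD_N(\bfh^*)$, so that $\|\bfh^*\|_N=1+c_N^{1/2}$. The choice $\bfg=\bfh$ gives $c_N=\theta_N\capa_N(\mathcal{A},\mathcal{B})$, because $\bfh^*=\bfh$ on the support of $\sL_N\bfh$.

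Finally, take $\bfg=\sum_{x\in S_\star}\mathfrak{h}(x)\bfV^x$. By part (1) of Proposition \ref{test}, the right-hand side of \eqref{nu} is $(1+o_N(1))\,c_N$. By part (2) and the symmetry of $\mathfrak{L}_Y$, the left-hand side is
\[
\frac1{\kappa_\star}\sum_{x\in S_\star}\bfh^*(\xi^x_N)\,(-\mathfrak{L}_Y\mathfrak{h})(x)+o_N(1)\,(1+c_N^{1/2})\;.
\]
The first term equals $\capa_Y(A,B)$, since $\mathfrak{L}_Y\mathfrak{h}$ is supported on $A\cup B$, where $\bfh^*(\xi^x_N)=\mathfrak{h}(x)$. As $c_N^{1/2}\le1+c_N$, we conclude that $c_N\to\capa_Y(A,B)$.
\end{proof}

\section{Construction of test functions\label{sec6}}

Fix $x\in S_\star$. In this section, $\sum_y$ with no stated range is a sum over $y\in S_\star\setminus\{x\}$.

\subsection{Definition and values on valleys}

For $\eta\in\cH_N\cup\cH_{N-1}$, define
\begin{equation}\label{U}
\bfU(\eta)=\sum_{j=0}^{\eta_x-1}a(j)\,a(N-1-j)+\sum_ya(\eta_x)\,a(\eta_y)\,\Lambda_y(\eta)\;,
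\end{equation}
where
\[
\Lambda_y(\eta)=\sum_{z\in S\setminus\{x,y\}}h_{x,y}(z)\,\eta_z\;.
\]
The test function is
\[
\bfV^x(\eta)=\frac{\bfU(\eta)}{I_\alpha\,N^{1+2\alpha}}\;\;;\;\eta\in\cH_N\;.
\]
The formula is chosen so that adding a particle at $z$ raises $\bfU$ by approximately $\sum_ya(\eta_x)a(\eta_y)h_{x,y}(z)$. In \eqref{dec}, the factor $a(\eta_x)a(\eta_y)$ will cancel the weights of the sites $x$ and $y$, and $h_{x,y}$ will produce a capacity through \eqref{green}.

\begin{proof}[Proof of part (1) of Proposition \ref{test}]
After division by $N^{1+2\alpha}$, the first sum in \eqref{U} is a Riemann sum, equal to $\int_0^{\eta_x/N}s^\alpha(1-s)^\alpha\,ds+o_N(1)$. The integral is $I_\alpha+o_N(1)$ on $\cE^x_N$ and $o_N(1)$ on the other valleys. The second sum is bounded by a fixed number of terms $a(\eta_x)a(\eta_y)\eta_z$ with $x,y,z$ distinct. Each is at most $N^{1+2\alpha}$. On a valley each is at most $\ell_NN^{2\alpha}$, since only one site there holds more than $\ell_N$ particles.
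\end{proof}

\subsection{Increments of the test function}

For $\zeta\in\cH_{N-1}$, define $e_\zeta:S\to\mathbb{R}$ by
\begin{equation}\label{inc}
\bfU(\zeta+\omega^z)=\bfU(\zeta)+\sum_ya(\zeta_x)\,a(\zeta_y)\,h_{x,y}(z)+e_\zeta(z)\;.
\end{equation}

\begin{lem}\label{err}
We have $\sum_{\zeta\in\cH_{N-1}}w(\zeta)\,\|e_\zeta\|_\infty^2=o_N(1)\,N^{1+2\alpha}$.
\end{lem}

\begin{proof}
Write $a'(j)=a(j+1)-a(j)$. A particle added at $z\notin\{x,y\}$ raises $\Lambda_y$ by $h_{x,y}(z)$ and leaves $a(\zeta_x)a(\zeta_y)$ unchanged. A particle added at $x$ or $y$ leaves $\Lambda_y$ unchanged. Since $h_{x,y}(x)=1$ and $h_{x,y}(y)=0$, we find that $e_\zeta(z)=0$ for $z\notin S_\star$, and
\begin{align*}
e_\zeta(z)&=a(\zeta_x)\,a'(\zeta_z)\,\Lambda_z(\zeta)\qquad\text{for }z\in S_\star\setminus\{x\}\;,\\
e_\zeta(x)&=a'(\zeta_x)\sum_ya(\zeta_y)\,\Lambda_y(\zeta)+a(\zeta_x)\Bigl[a(N-1-\zeta_x)-\sum_ya(\zeta_y)\Bigr]\;.
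\end{align*}

Put $n_z=\zeta_z+1\in[1,N]$. Then $2^{-\alpha}n_z^\alpha\le a(\zeta_z)\le n_z^\alpha$, and $0\le a'(j)\le\alpha(j+1)^{\alpha-1}$ for all $j$. To handle the bracket, let $v$ maximize $\zeta_v$ over $S\setminus\{x\}$. Since $N-1-\zeta_x=\zeta_v+\sum_{z\ne x,v}\zeta_z\le\kappa n_v$,
\[
0\le a(N-1-\zeta_x)-a(\zeta_v)\le C\,n_v^{\alpha-1}\sum_{z\ne x,v}n_z\;.
\]
Also $a(\zeta_z)\le n_v^{\alpha-1}n_z$ for $z\ne x,v$. So the absolute value of the bracket is at most $Cn_v^{\alpha-1}\sum_{z\ne x,v}n_z+\sum_{z\in S\setminus S_\star}n_z^\alpha$, where the last sum accounts for the sites omitted from $\sum_y$. Altogether,
\begin{equation}\label{ebd}
\|e_\zeta\|_\infty\le C\sum_{\substack{u,v,z\in S\\\text{distinct}}}n_u^\alpha\,n_v^{\alpha-1}\,n_z+\sum_{z\in S\setminus S_\star}n_x^\alpha\,n_z^\alpha\;.
\end{equation}

The number of terms in \eqref{ebd} is fixed, so we may treat them one by one. For a term of the first kind, $\zeta_u$ is determined by the other coordinates, and $n_u^{2\alpha}/a(\zeta_u)\le CN^\alpha$. The coordinates outside $\{u,v,z\}$ contribute a constant, by \eqref{sum}. Hence
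\[
\sum_{\zeta\in\cH_{N-1}}w(\zeta)\,\bigl(n_u^\alpha n_v^{\alpha-1}n_z\bigr)^2\le C\,N^\alpha\sum_{i=1}^Ni^{\alpha-2}\sum_{j=1}^Nj^{2-\alpha}\le C\,N^{2\alpha}\sum_{j=1}^Nj^{1-\alpha}\;.
\]
This is $o_N(1)N^{1+2\alpha}$ because $\alpha>1$. For a term of the second kind we eliminate $\zeta_x$ in the same way and use $m_\star(z)<1$:
\[
\sum_{\zeta\in\cH_{N-1}}w(\zeta)\,\bigl(n_x^\alpha n_z^\alpha\bigr)^2\le C\,N^\alpha\sum_{j\ge0}(j+1)^\alpha\,m_\star(z)^j\le C\,N^\alpha\;.\qedhere
\]
\end{proof}

\subsection{Identification of the jump rates}

\begin{proof}[Proof of part (2) of Proposition \ref{test}]
Insert \eqref{inc} into \eqref{dec}. The term $\bfU(\zeta)$ does not depend on $z$ and drops out. By \eqref{green},
\begin{equation}\label{split}
\theta_N\ip{\bff}{-\sL_N\bfV^x}=\frac1{Z_NM_\star I_\alpha}\Bigl[\sum_y\capa_X(x,y)\,J_y+\sum_{\zeta\in\cH_{N-1}}w(\zeta)\,D_X(\bff_\zeta,e_\zeta)\Bigr]\;,
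\end{equation}
where
\[
J_y=\sum_{\zeta\in\cH_{N-1}}w(\zeta)\,a(\zeta_x)\,a(\zeta_y)\,\bigl[\bff(\zeta+\omega^x)-\bff(\zeta+\omega^y)\bigr]\;.
\]
By \eqref{osc} and the Cauchy--Schwarz inequality, the last sum in \eqref{split} is bounded in absolute value by
\[
C\Bigl(\sum_\zeta w(\zeta)\,D_X(\bff_\zeta)\Bigr)^{1/2}\Bigl(\sum_\zeta w(\zeta)\,\|e_\zeta\|_\infty^2\Bigr)^{1/2}\;,
\]
which is $o_N(1)\,\|\bff\|_N$ by \eqref{energy} and Lemma \ref{err}.

It remains to evaluate $J_y$. Let $\chi$ be the restriction of $\zeta$ to $S\setminus\{x,y\}$, identified with its extension by zero. Since $x,y\in S_\star$, we have $w(\zeta)a(\zeta_x)a(\zeta_y)=w(\chi)$. For fixed $\chi$, the sum over $\zeta_x=0,\dots,N-1-|\chi|$ therefore telescopes:
\begin{equation}\label{tel}
J_y=\sum_{\chi\,:\,|\chi|\le N-1}w(\chi)\,\Bigl[\bff\bigl(\chi+(N-|\chi|)\,\omega^x\bigr)-\bff\bigl(\chi+(N-|\chi|)\,\omega^y\bigr)\Bigr]\;.
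\end{equation}
If $|\chi|\le\ell_N$ and $\chi_z\le b_N(z)$ for all $z\in S\setminus S_\star$, then the two configurations in \eqref{tel} lie in $\cE^x_N$ and $\cE^y_N$ respectively, and Lemma \ref{flat} applies. These sets of $\chi$ exhaust $\mathbb{N}^{S\setminus\{x,y\}}$ as $N\to\infty$. By \eqref{sum}, their weight tends to $\prod_{z\ne x,y}\Gamma_z=Z/(\kappa_\star\Gamma(\alpha))$, and the remaining $\chi$ contribute $o_N(1)\|\bff\|_\infty$. Thus
\[
J_y=\frac{Z}{\kappa_\star\,\Gamma(\alpha)}\,\bigl[\bff(\xi^x_N)-\bff(\xi^y_N)\bigr]+o_N(1)\,\|\bff\|_N\;.
\]
Substituting this into \eqref{split} and using $Z_N\to Z$, we arrive at
\[
\theta_N\ip{\bff}{\sL_N\bfV^x}=\frac1{\kappa_\star}\sum_y\frac{\capa_X(x,y)}{M_\star\,\Gamma(\alpha)\,I_\alpha}\,\bigl[\bff(\xi^y_N)-\bff(\xi^x_N)\bigr]+o_N(1)\,\|\bff\|_N\;,
\]
as required.
\end{proof}

\end{document}
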